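\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Infinitesimal subgroup schemes of $\PGL_{2,k}$]
{Infinitesimal subgroup schemes of $\PGL_{2,k}$ in characteristic $2$:
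a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouthier and Tossici described the infinitesimal unipotent and trigonalizable
subgroup schemes of $\PGL_{2,k}$ in characteristic $2$. We give a short proof of
their theorem over perfect fields, which also determines the semi-direct products
that occur. The unipotent part of their theorem is stated over an arbitrary field.
We show that it fails over every imperfect field, and we prove a corrected
statement valid over all fields of characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the infinitesimal group schemes that act faithfully on the
projective line over a field $k$, that is, the infinitesimal subgroup schemes of
$\PGL_{2,k}$. The finite subgroups of $\PGL_2(k)$ were classified by Beauville
\cite{Beauville} when their order is prime to the characteristic, and by Faber
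\cite{Faber} in the other case. Over an algebraically closed field, the subgroup
schemes of $\SL_{2,k}$ were classified by Knop \cite{Knop}. In odd characteristic
an infinitesimal subgroup scheme of $\PGL_{2,k}$ lifts to $\SL_{2,k}$. In
characteristic $2$ there are unipotent ones that do not even lift to $\GL_{2,k}$,
an observation of Tossici recorded in \cite[\S 3]{Fakhruddin}. They are the
subject of the paper \cite{GT} of Gouthier and Tossici.

From now on $k$ has characteristic $2$. For $n\ge 1$ we write, as in \cite{GT},
\[
\cD_n=\alpha_{2^n,k}\rtimes\alpha_{2,k},\qquad\text{with action}\quad
a\cdot b=b+ab^2,
\]
and we denote its points by $(t,s)$, where $t^{2^n}=s^2=0$. Our first aim is a
short proof of \cite[Theorem 1.1]{GT}, in the following form.

\begin{theo}\label{thm:main}
Let $k$ be a perfect field of characteristic $2$.
\begin{enumerate}[\upshape (1)]
\item Up to isomorphism, the infinitesimal unipotent subgroup schemes of
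$\PGL_{2,k}$ are exactly the subgroup schemes of the $\cD_n$, $n\ge1$.
\item Up to isomorphism, the infinitesimal trigonalizable subgroup schemes of
$\PGL_{2,k}$ that are not unipotent are exactly the following, for $n,l\ge1$:
\begin{enumerate}[\upshape (i)]
\item $\mu_{2^l,k}$;
\item $\alpha_{2^n,k}\rtimes\mu_{2^l,k}$, with action $v\cdot t=vt$;
\item $\cD_n\rtimes\mu_{2^l,k}$, with action $v\cdot(t,s)=(vt,v^{-1}s)$.
\end{enumerate}
\end{enumerate}
\end{theo}

Part (2) is stronger than its counterpart in \cite{GT}, where the action of
$\mu_{2^l,k}$ is only shown to be nontrivial and the question of which actions
occur is left open. Part (1), on the other hand, is stated in \cite{GT} without
assuming that $k$ is perfect. \emph{In that generality it is false.} To correct it,
define for $\lambda\in k$ and $b$ nilpotent
\[
\tau_\lambda(b)=\sum_{i\ge1}\lambda^{2^{i-1}-1}b^{2^i}
=b^2+\lambda b^4+\lambda^3b^8+\cdots,
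\]
and let $\cD_{n,\lambda}=\alpha_{2^n,k}\rtimes\alpha_{2,k}$, with action
$a\cdot b=b+a\tau_\lambda(b)$. Thus $\cD_{n,0}=\cD_n$.

\begin{theo}\label{thm:general}
Let $k$ be any field of characteristic $2$.
\begin{enumerate}[\upshape (1)]
\item Up to isomorphism, the infinitesimal unipotent subgroup schemes of
$\PGL_{2,k}$ are exactly the subgroup schemes of the $\cD_{n,\lambda}$, for $n\ge1$
and $\lambda\in k$.
\item If $\lambda$ is a square, then $\cD_{n,\lambda}\simeq\cD_n$. If $\lambda$ is
not a square and $n\ge3$, then $\cD_{n,\lambda}$ does not embed in any $\cD_m$.
\end{enumerate}
In particular, the conclusion of Theorem \ref{thm:main}\textup{(1)} holds if and
only if $k$ is perfect.
\end{theo}

The proofs use the fact that, in characteristic $2$, the group $\PGL_{2,k}$ has a
nontrivial representation of dimension $2$. The stabilizer of the first coordinate
line consists of the substitutions $x\mapsto t+vx+sx^2$ with $s^2=0$. Since a
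unipotent group scheme fixes a vector, Theorem \ref{thm:main}(1) follows at once.
In part (2), the three families correspond to the three possible dimensions of the
Lie algebra. Theorem \ref{thm:main} is proved in
\S\S\ref{sec:affine}--\ref{sec:proof}, and Theorem \ref{thm:general} is obtained by
descent in \S\ref{sec:imperfect}.

Several ingredients are known. The representation is the rank one case of the
classical special isogeny $\operatorname{SO}_{2n+1}\to\operatorname{Sp}_{2n}$; see
\cite{Vasiu} for its unipotent kernel, and \cite{Maccan} for the nonreduced
parabolic subgroups that such isogenies produce. Gouthier and Tossici already factor
the Frobenius through $\SL_{2,k}$ and pull back unipotent subgroup schemes
\cite[\S5]{GT}. They also use quadratic substitutions to construct actions on
$\PP^1_k$ \cite[Proposition 6.1]{GT}, and more general groups of additive
polynomials with nilpotent coefficients appear in \cite{HS}. The simplification here
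comes from recognizing the quadratic substitutions as a stabilizer and from using
the adjoint representation in part (2). This removes the need for the explicit list
of unipotent subgroup schemes of $\GL_{2,k}$ \cite[\S3]{GT}, for the study of the
subgroup schemes of $\cD_n$ and their automorphisms \cite[\S4]{GT}, and for the
computation of invariants in a Hopf algebra \cite[\S5]{GT}. Nor do we need the
splitting theorem for trigonalizable groups or the results on rational actions from
\cite{Gouthier}, both of which are used in \cite{GT}.

\subsection*{Conventions}
Group schemes are affine and of finite type over $k$, and points take values in
arbitrary $k$-algebras. We now drop the index $k$. A group scheme is
\emph{trigonalizable} if it has a normal unipotent subgroup scheme with
diagonalizable quotient. We use the following basic facts from \cite{DG}; see in
particular IV, \S2, 2.5 for (a) and II, \S7, no.~4 for (d).
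\begin{enumerate}[\upshape (a)]
\item A nonzero representation of a unipotent group scheme has a nonzero fixed
vector. Hence a nonzero representation of a trigonalizable group scheme has a stable
line.
\item The infinitesimal subgroup schemes of $\GG_a$ are the $\alpha_{2^m}$, and
those of $\GG_m$ are the $\mu_{2^l}$, with $m,l\ge0$.
\item A homomorphism with infinitesimal source is a closed immersion if it is
injective on Lie algebras.
\item Let $H$ and $H'$ be subgroup schemes of a group scheme. If $H$ is killed by
the Frobenius and $\Lie H\subseteq\Lie H'$, then $H\subseteq H'$.
\end{enumerate}

\section{Infinitesimal subgroup schemes of $\GG_a\rtimes\GG_m$}\label{sec:affine}

For $r=1,2$, let $\cA_r$ be the semi-direct product $\GG_a\rtimes\GG_m$ with law
\[
(t,v)(t',v')=(t+v^rt',vv').
\]
We identify $\cA_1$ with the group of matrices $\smat vt01$. We identify $\cA_2$ with
the upper triangular subgroup of $\SL_2$ by $(t,v)\mapsto v^{-1}\smat{v^2}t01$. The
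next lemma is an instance of the usual argument that cocycles of a diagonalizable
group are coboundaries.

\begin{lemm}\label{lem:affine}
If $k$ is perfect, every infinitesimal subgroup scheme $H$ of $\cA_r$ is conjugate
under $\cA_r(k)$ to $\alpha_{2^m}\rtimes\mu_{2^l}$, for some $m,l\ge0$.
\end{lemm}

\begin{proof}
By (b), we have $H\cap\GG_a=\alpha_q$ and $H/\alpha_q=\mu_d$, where $q$ and $d$ are
powers of $2$. The function $t^q$ is invariant under left translation by $\alpha_q$.
So $t^q=f(v)$ on $H$, for some $f=\sum_{0\le i<d}f_iv^i\in k[\mu_d]$. The group law
gives
\[
f(vv')=f(v)+v^{rq}f(v')\qquad\text{in }k[\mu_d\times\mu_d].
\]
Taking the terms of degree $0$ in $v'$, we find $f(v)=f_0(1+v^{rq})$. Write
$f_0=\gamma^q$ with $\gamma\in k$. Then $(t+\gamma(1+v^r))^q=0$ on $H$. Conjugation
by $(\gamma,1)$ sends $(t,v)$ to $(t+\gamma(1+v^r),v)$, so it sends $H$ into
$\alpha_q\rtimes\mu_d$. Both group schemes have order $qd$, so it sends $H$ onto
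$\alpha_q\rtimes\mu_d$.
\end{proof}

\section{A group scheme of quadratic substitutions}\label{sec:quadratic}

Since squaring is a ring homomorphism, we have a homomorphism of group schemes
\[
\varphi:\PGL_2\longrightarrow\SL_2,\qquad
\mat abcd\longmapsto\frac1{ad-bc}\mat{a^2}{b^2}{c^2}{d^2}.
\]
We let $\PGL_2$ act on $k^2$ through $\varphi$, and we write $e_1,e_2$ for the
standard basis.

\begin{defi}
We denote by $\cP=\varphi^{-1}(\cA_2)$ the stabilizer of the line $ke_1$, and by
$\cE\subseteq\cP$ the stabilizer of the vector $e_1$.
\end{defi}

\begin{lemm}\label{lem:P}
The points of $\cP$, viewed as transformations of $\PP^1$, are exactly the
substitutions
\[
x\longmapsto t+vx+sx^2,\qquad v\text{ invertible},\quad s^2=0,
\]
and $\varphi$ sends such a substitution to $(t^2,v)\in\cA_2$.
\end{lemm}

\begin{proof}
The subgroup scheme $\cP$ is defined by $c^2=0$. This equation forces $ad$ to be
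invertible, so a point of $\cP$ is represented by a unique matrix with $d=1$. As
$(cx+1)^2=1$, we have
\[
\frac{ax+b}{cx+1}=(ax+b)(cx+1)=b+(a+bc)x+acx^2 .
\]
The change of variables $(t,v,s)=(b,a+bc,ac)$ has inverse
$(a,b,c)=(v+ts/v,\,t,\,s/v)$. The determinant of the matrix is $v$, and $a^2=v^2$,
which gives the formula for $\varphi$.
\end{proof}

We can now read off the group schemes of Theorem \ref{thm:main}. The function $v$ is
a character of $\cP$ with kernel $\cE$. Write $(t,s)$ for the point
$x\mapsto t+x+sx^2$ of $\cE$. Composing substitutions gives
\[
(t,s)(t',s')=(t+t'+st'^2,\ s+s').
\]
So $\cD_n$ is the subgroup scheme $\{t^{2^n}=0\}$ of $\cE$, and $\ker\varphi=\cD_1$.
As $t$ is nilpotent on an infinitesimal subgroup scheme,
\begin{equation}\label{eq:E}
\text{every infinitesimal subgroup scheme of $\cE$ lies in some $\cD_n$.}
\end{equation}
Conjugation by $x\mapsto vx$ sends $(t,s)$ to $(vt,v^{-1}s)$. Therefore, with the
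action of Theorem \ref{thm:main}(2)(iii),
\begin{equation}\label{eq:preimage}
\varphi^{-1}(\alpha_{2^m}\rtimes\mu_{2^l})
=\{t^{2^{m+1}}=0,\ v^{2^l}=1\}=\cD_{m+1}\rtimes\mu_{2^l}.
\end{equation}

Finally, $\Lie\cP$ is the $3$-dimensional Lie algebra of vector fields $f\partial_x$
with $\deg f\le2$. The differential $dv$ sends $f\partial_x$ to the coefficient of
$x$ in $f$, which equals $f'$ in characteristic $2$. The formula
$[f\partial_x,g\partial_x]=(fg'-gf')\partial_x$ thus becomes
\begin{equation}\label{eq:bracket}
[\delta,\xi]=dv(\delta)\,\xi+dv(\xi)\,\delta\qquad(\delta,\xi\in\Lie\cP).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The $\cD_n$ and their subgroup schemes are infinitesimal and unipotent. The group
schemes listed in (2) are infinitesimal and trigonalizable, and they are not
unipotent because they contain $\mu_2$. Each of these group schemes lies in some
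$\cD_n\rtimes\mu_{2^l}$, hence in $\PGL_2$ by \eqref{eq:preimage}.

Conversely, let $G$ be an infinitesimal subgroup scheme of $\PGL_2$. Since $k$ is
perfect, taking square roots of the entries shows that
$\varphi:\PGL_2(k)\to\SL_2(k)$ is surjective. By conjugating $G$, we may therefore
replace $\varphi(G)$ with any of its $\SL_2(k)$-conjugates.

\smallskip
(1) If $G$ is unipotent, it fixes a nonzero vector of $k^2$, which we may assume to
be $e_1$. Then $G\subseteq\cE$, and so $G\subseteq\cD_n$ for some $n$ by
\eqref{eq:E}.

\smallskip
(2) Suppose that $G$ is trigonalizable and not unipotent. It stabilizes a line of
$k^2$, so we may assume that $\varphi(G)\subseteq\cA_2$. By Lemma \ref{lem:affine},
we may further assume that $\varphi(G)=\alpha_{2^m}\rtimes\mu_{2^l}$. Then
$G\subseteq\cD_{m+1}\rtimes\mu_{2^l}$ by \eqref{eq:preimage}, and $l\ge1$ because $G$
is not unipotent.

The group scheme $G\cap\varphi^{-1}(\mu_2)$ is killed by the Frobenius, since
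$t^2=s^2=(v-1)^2=0$ on it. It maps onto $\mu_2$, so it is not contained in
$\cE=\ker v$. By (d), there is $\delta\in\Lie G$ with $dv(\delta)=1$. We distinguish
three cases.
\begin{enumerate}[\upshape (i)]
\item If $\dim\Lie G=1$, then $v:G\to\GG_m$ is a closed immersion by (c). So
$G\simeq\mu_{2^l}$.

\item If $\dim\Lie G=2$, choose a basis $(\xi,\delta)$ of $\Lie G$ with $dv(\xi)=0$.
Since $v$ is a character, the adjoint action of $G$ on $\Lie G$ preserves the linear
form $dv$. In this basis it is therefore a homomorphism
\[
\Ad:G\longrightarrow\left\{\mat{*}{*}{0}{1}\right\}=\cA_1 .
\]
By \eqref{eq:bracket} we have $[\delta,\xi]=\xi$, so the center of $\Lie G$ is zero.
This center is the kernel of the differential of $\Ad$, so $\Ad$ is a closed
immersion by (c). Lemma \ref{lem:affine} now gives
$G\simeq\alpha_{2^n}\rtimes\mu_{2^{l'}}$, with action $v\cdot t=vt$. Here
$n,l'\ge1$, because $\dim\Lie G=2$.

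\item If $\dim\Lie G=3$, then $\Lie G=\Lie\cP$, so $G$ contains $\ker\varphi=\cD_1$
by (d). Hence $G=\varphi^{-1}(\varphi(G))=\cD_{m+1}\rtimes\mu_{2^l}$.\qed
\end{enumerate}

\begin{rema}
It is asked in \cite[\S1]{GT} whether every nontrivial action of $\mu_{2^l}$ on
$\cD_n$ yields a subgroup scheme of $\PGL_2$. It does not. For $l\ge2$, the action
$v\cdot(t,s)=(v^2t,v^{-2}s)$ is nontrivial, but $\mu_2$ is central in the resulting
semi-direct product. Its Lie algebra thus has dimension $3$ and a nonzero center,
whereas $\Lie\PGL_2=\Lie\cP$ has zero center by \eqref{eq:bracket}.
\end{rema}

\section{Unipotent subgroup schemes over an arbitrary field}\label{sec:imperfect}

In this section $k$ is any field of characteristic $2$; note that perfectness was not
used in \S\ref{sec:quadratic}. A unipotent subgroup scheme of $\PGL_2$ still fixes a
vector of $k^2$, but moving this vector to $e_1$ may require a square root. A
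similar phenomenon is known for finite subgroups of $\PGL_2(k)$, whose common fixed
point on $\PP^1$ need not be rational in characteristic $2$ \cite{Faber}.

Given $\lambda\in k$, we put
\[
\tau=\tau_\lambda,\qquad\rho=\sqrt\lambda,\qquad K=k(\rho),\qquad
h=\mat10\rho1\in\PGL_2(K).
\]

\begin{lemm}\label{lem:descent}
For every $n\ge1$, the group scheme $\cD_{n,\lambda}$ is well defined, and there is a
closed immersion of $k$-group schemes $j:\cD_{n,\lambda}\to\PGL_2$ whose image
becomes $h(\cD_n)_Kh^{-1}$ over $K$.
\end{lemm}

\begin{proof}
The map $t\mapsto y=t+\rho t^2$ is an automorphism of $\alpha_{2^n,K}$. The sum
defining $\tau(y)$ telescopes:
\[
\tau(y)=\sum_{i\ge1}\Bigl(\lambda^{2^{i-1}-1}t^{2^i}
+\lambda^{2^i-1}t^{2^{i+1}}\Bigr)=t^2 .
\]
If $a^2=0$, this automorphism therefore sends $t+at^2$ to $y+a\tau(y)$. So
$a\cdot y=y+a\tau(y)$ is an action by group automorphisms, as this can be checked
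over $K$, and $\theta(t,s)=(y,s)$ is an isomorphism
$(\cD_n)_K\to(\cD_{n,\lambda})_K$.

Define a morphism of $k$-schemes $j:\cD_{n,\lambda}\to\PGL_2$ by
\[
j(y,s)=\mat{1+\lambda\tau(y)}{y}{\lambda y}{1+\lambda\tau(y)}\mat10s1 .
\]
The point $(t,s)$ of $\cD_n$ is represented by $\smat1t01\smat10s1$. The second
factor commutes with $h$. For the first we have, in $\PGL_{2,K}$,
\[
h\mat1t01h^{-1}=\mat{1+\rho t}{t}{\lambda t}{1+\rho t}
=\mat{1+\lambda t^2}{y}{\lambda y}{1+\lambda t^2},
\]
where the last step is multiplication by the unit $1+\rho t$. Hence $j_K\circ\theta$
is conjugation by $h$. So $j_K$ is a homomorphism and a closed immersion with the
stated image, and both properties descend to $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) The subgroup schemes of $\cD_{n,\lambda}$ are infinitesimal and unipotent, and
they embed in $\PGL_2$ by Lemma \ref{lem:descent}. Conversely, an infinitesimal
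unipotent subgroup scheme $G$ of $\PGL_2$ fixes a nonzero vector of $k^2$. We
conjugate $G$ by $\smat0110$ if necessary and rescale the vector, so that it becomes
$e_1+\lambda e_2$ for some $\lambda\in k$. This vector is $\varphi(h)e_1$, so
$h^{-1}G_Kh\subseteq\cE_K$. By \eqref{eq:E}, for some $n$,
\[
G_K\subseteq h(\cD_n)_Kh^{-1}=j(\cD_{n,\lambda})_K .
\]
Therefore $G\subseteq j(\cD_{n,\lambda})$.

(2) If $\lambda$ is a square, then $K=k$ and Lemma \ref{lem:descent} gives
$\cD_{n,\lambda}\simeq\cD_n$. Now let $n\ge3$ and suppose that there is an embedding
$\iota:\cD_{n,\lambda}\to\cD_m$. We show that $\lambda$ is a square.

The law of $\cD_{n,\lambda}$ is $(y,s)(y',s')=(y+y'+s\tau(y'),\,s+s')$. If
$\varepsilon^2=0$, it gives
\[
(y,s)\,(\varepsilon a,\varepsilon b)
=\bigl(\varepsilon(a+b\tau(y)),\,\varepsilon b\bigr)\,(y,s).
\]
So the adjoint representation of $\cD_{n,\lambda}$ is $\smat{1}{\tau(y)}{0}{1}$, and
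likewise that of $\cD_m$ is $\smat{1}{t^2}{0}{1}$. Both Lie algebras have dimension
$2$, so the differential of $\iota$ is a matrix $M\in\GL_2(k)$, and it intertwines
these representations. Put $u=\iota^*t\in k[y,s]/(y^{2^n},s^2)$. Then
\[
\mat{0}{\tau(y)}{0}{0}=u^2\,M^{-1}\mat0100M,
\]
so $\tau(y)=cu^2$ for some $c\in k$. Let $u_1,u_2\in k$ be the coefficients of $y$
and $y^2$ in $u$. Since $n\ge3$, we may compare the coefficients of $y^2$ and $y^4$ in
$\tau(y)=cu^2$. We get $1=cu_1^2$ and $\lambda=cu_2^2$, so $\lambda=(u_2/u_1)^2$.
\end{proof}

\begin{rema}
Over an imperfect field, $\cD_{3,\lambda}$ with $\lambda$ not a square is thus a
counterexample of order $16$ to \cite[Theorem 1.1(1)]{GT}. The discrepancy comes from
the relation $s_1Y_{1112}^2=Y_{1212}$ used in \cite[\S5]{GT}. In the notation of that
section, with $(s_1,s_2)=(1,\lambda)$, one has $X_{11}^2=1+\lambda X_{12}^2$. The
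correct relation is therefore $Y_{1112}^2=Y_{1212}+\lambda Y_{1212}^2$, that is,
$Y_{1212}=\tau_\lambda(Y_{1112})$.
\end{rema}

\end{document}
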